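\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{GK-dimension and the coradical filtration of pointed Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be an affine pointed Hopf algebra over an algebraically closed field of characteristic zero, with an arbitrary group $G$ of group-like elements, and suppose that $\gr H$ has finite Gelfand-Kirillov dimension. We show that, apart from one explicit kind of anticommuting generator, $\gr H$ needs only finitely many generators. This determines the finitely generated groups $G$ for which $\GK H=\GK\gr H$ always holds, and for these groups it answers a question of Wang, Zhang and Zhuang. We also reduce to Nichols algebras the question whether affine pointed Hopf algebras of finite GK-dimension are noetherian.
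\end{abstract}

\section{Introduction}

A pointed Hopf algebra $H$ is usually studied through the graded Hopf algebra $\gr H=R\#k[G]$ of its coradical filtration. Here $G=G(H)$, and $R=\bigoplus R(n)$ is a braided Hopf algebra called the diagram of $H$. For Gelfand-Kirillov dimension (GK-dimension) this passage may lose information, since in general one only knows that $\GK\gr H\le \GK H$. Zhuang proved equality when $\dim R(1)<\infty$ and $\gr H$ is affine \cite[Theorem 5.4]{Z2}. It is natural to ask when equality holds without these hypotheses. A closely related question of Wang, Zhang and Zhuang is recorded as Question J in \cite{BG}:

\medskip
\noindent\textbf{Question J.} \emph{Let $H$ be an affine pointed Hopf algebra of finite GK-dimension in characteristic zero. Is $\dim R(1)<\infty$, and is $\gr H$ affine?}
\medskip

The answer is positive for connected Hopf algebras \cite[Theorem 6.10]{Z2}. Lower bounds for $\GK H$ in terms of skew-primitive elements were found in \cite{WZZ}. For many braidings of diagonal type the possible diagrams are controlled by the classification results of \cite{AG,ACS}. No such classification is used here for non-abelian groups. For a recent discussion of these finiteness problems see \cite{AHV}.

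We identify the only obstruction. Call a finite-dimensional simple Yetter-Drinfeld module $N$ over $G$ \emph{odd} if its braiding is an involution and every $g\in G$ acts on $N_g$ as $-1$. The Nichols algebra of such a module is a quantum exterior algebra. Call a composition factor of $R$ \emph{isolated} if its double braiding with every composition factor of $R$ is the identity.

\begin{theorem}[Theorem \ref{main}]\label{intro1}
Let $H$ be an affine pointed Hopf algebra over an algebraically closed field of characteristic $0$, with $\GK\gr H<\infty$. Then all but finitely many composition factors of $R^+/(R^+)^2$ are odd and isolated. If $R$ has no isolated odd composition factor, then $\dim R(1)<\infty$, the algebra $\gr H$ is affine, and
$$\GK H=\GK \gr H=\GK R+\GK k[G].$$
\end{theorem}

The exception cannot be removed, and this gives a complete answer to the first problem in terms of the group.

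\begin{theorem}[Theorem \ref{criterion}]\label{intro2}
Let $G$ be a finitely generated nilpotent-by-finite group. The equality $\GK H=\GK\gr H$ holds for every pointed Hopf algebra $H$ with $G(H)=G$ if and only if there is no odd Yetter-Drinfeld module over $G$. In that case Question J has a positive answer whenever $G(H)=G$.
\end{theorem}

For any other finitely generated group, both dimensions are infinite. The condition holds for every finite group without a non-trivial normal $2$-subgroup. This includes the groups of odd order, the non-abelian simple groups, and $S_n$ for $n\ge5$.

When $\GK H$ itself is finite we can say more. It is asked in \cite[Question G]{BG} whether affine Hopf algebras of finite GK-dimension are noetherian. For pointed Hopf algebras we reduce this to Nichols algebras, with no exception.

\begin{theorem}[Corollary \ref{noeth}]\label{intro3}
Let $G$ be a finitely generated nilpotent-by-finite group. The following are equivalent.
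\begin{enumerate}
\item[\textup{(1)}] Every affine pointed Hopf algebra of finite GK-dimension with group $G$ is noetherian.
\item[\textup{(2)}] Every Nichols algebra of finite GK-dimension of a finite-dimensional semisimple Yetter-Drinfeld module over $G$ is noetherian.
\end{enumerate}
\end{theorem}

We do not settle Question J in every case. By Theorem \ref{finite}, a counterexample would need both an isolated odd composition factor and an affine Nichols algebra of finite GK-dimension that is not finitely presented. We know of no such Nichols algebra over a group.

Our starting point is an idea of Zhuang \cite[Theorem 1.2]{Z1}. In a Hopf algebra of finite GK-dimension, the conjugates $g^iyg^{-i}$ of a $(1,g^b)$-primitive element $y$ are linearly dependent, because otherwise they generate too large a Hopf subalgebra. In Section 3 we extend this to all of $G$ and to all generators of the diagram. In Section 4 we apply the same principle to braided commutators in place of conjugates, and find that a generator can braid non-trivially with only finitely many others. If $H$ is affine, almost all generators of $R$ therefore braid trivially with everything, including themselves. The theorems follow from this in Section 5.

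\section{Preliminaries}

The field $k$ is algebraically closed of characteristic $0$. We refer to \cite{AS,HS} for braided Hopf algebras and Nichols algebras, and to \cite{KL} for GK-dimension.

Let $\Y$ be the category of Yetter-Drinfeld modules over a group $G$. An object is a $G$-module $M=\bigoplus_g M_g$ with $h\cdot M_g=M_{hgh^{-1}}$, and $\supp M$ is the set of $g$ with $M_g\ne0$. For $x\in M_a$ and $y\in N_b$ we have
\begin{equation}\label{c2}
c(x\otimes y)=a\cdot y\otimes x,\qquad c^2(x\otimes y)=aba^{-1}\cdot x\otimes a\cdot y .
\end{equation}
Let $\theta$ be the operator that acts on $M_g$ as $g$. It is a scalar on each finite-dimensional simple object, and $\theta_{M\otimes N}=c^2(\theta_M\otimes\theta_N)$.

For finite-dimensional $M$, let $M^{ss}$ be the direct sum of its composition factors and $[M]$ its class in the Grothendieck group. Classes are compared by the multiplicities of simple objects.

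\begin{definition}
Two objects $M,N\in\Y$ are \textbf{adjacent} if $c^2\neq\id$ on $M\otimes N$. A finite-dimensional simple object $N$ is \textbf{odd} if it is not adjacent to itself and $\theta_N=-1$. A composition factor of an object $A$ is \textbf{isolated} in $A$ if it is adjacent to no composition factor of $A$.
\end{definition}

The objects not adjacent to a given one are closed under direct sums, tensor products and subquotients. By \eqref{c2}, two objects are adjacent whenever their supports do not commute elementwise.

A \textbf{graded Hopf algebra} will mean a Hopf algebra $A=\bigoplus_{n\ge0}A_n$ in $\Y$ with $A_0=k$. It is \textbf{locally finite} if every $A_n$ is finite-dimensional. We then write $h_A$ for its Hilbert series, and compare such series coefficientwise. Let $P(A)$ be the space of primitive elements. Put $Q(A)=A^+/(A^+)^2=\Tor_1^A(k,k)$ and $T(A)=\Tor^A_2(k,k)$. If $V\in\Y$ is graded in positive degrees, its Nichols algebra $\B(V)$ is given the induced grading.

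A \textbf{degeneration} of $A$ is a graded Hopf algebra obtained from $A$ by passing finitely many times to the associated graded of a Hopf algebra filtration. The filtrations may be ascending or descending. They must consist of graded subobjects and be finite in each degree, and only the original grading is retained. The use of degenerations to reach Nichols algebras is standard; see \cite{AAH1,Me}.

\begin{lemma}\label{degen}
Let $A$ be a locally finite graded Hopf algebra and $\bar A$ a degeneration of $A$.
\begin{enumerate}
\item[\textup{(1)}] We have $[\bar A_j]=[A_j]$ for all $j$, and $\GK\bar A\le\GK A$. If $\bar A$ is noetherian, then so is $A$.
\item[\textup{(2)}] We have $[Q(A)_j]\le[Q(\bar A)_j]$, $[P(A)_j]\le[P(\bar A)_j]$, and
$$[Q(\bar A)_j]-[T(\bar A)_j]\le[Q(A)_j]-[T(A)_j].$$
\item[\textup{(3)}] Some degeneration $A^\circ$ of $A$ is a pre-Nichols algebra of $Q(A)^{ss}$. In particular it maps onto $\B(Q(A)^{ss})$.
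\item[\textup{(4)}] If $V$ is a graded subobject of $P(A)$, then $h_{\B(V)}\le h_A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is standard. For the last assertion it suffices to consider graded one-sided ideals, since $A$ is connected.

If $f$ is a filtered morphism of finite-dimensional objects, then $[\im\gr f]\le[\im f]$. Applied to the multiplication and to the reduced comultiplication, this gives the first two inequalities in (2). Let $C_q=((A^+)^{\otimes q})_j$, with the bar differentials $d_q\colon C_q\to C_{q-1}$. Then
$$[Q(A)_j]-[T(A)_j]=[C_1]-[C_2]+[\im d_3],$$
which gives the third.

For (3), the graded algebra of the $A^+$-adic filtration is a pre-Nichols algebra of $Q(A)$. Filter it again by giving the $i$-th term of the socle series of $Q(A)$ degree $i$.

For (4), filter the subalgebra generated by $V$ by word length. The associated graded is a pre-Nichols algebra of $V$.
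\end{proof}

We will use two results from the literature.

\begin{theorem}[{\cite[Corollary 3.6, Proposition 3.8, Theorem 5.4]{Z2}}]\label{zhuang}
Let $H$ be a pointed Hopf algebra with $\gr H=R\#k[G]$.
\begin{enumerate}
\item[\textup{(1)}] $\GK H$ is the supremum of the GK-dimensions of the affine Hopf subalgebras of $H$. If $H$ is affine, then $G$ is finitely generated.
\item[\textup{(2)}] If $\dim R(1)<\infty$ and $\gr H$ is affine, then $\GK H=\GK\gr H=\GK R+\GK k[G]$.
\end{enumerate}
\end{theorem}

A braided vector space of diagonal type is a direct sum of lines in $\Y$, for an abelian group. Its Dynkin diagram has these lines as vertices, and two different vertices are joined if they are adjacent.

\begin{theorem}[{\cite[\S3]{AG}}]\label{cycle}
If the Dynkin diagram of a finite-dimensional braided vector space $V$ of diagonal type contains a $4$-cycle, with or without diagonals, then $\GK\B(V)=\infty$.
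\end{theorem}

\section{Conjugates of generators}

The first lemma is well known; compare \cite{AAH1,WZZ}.

\begin{lemma}\label{products}
Let $V\in\Y$, and let $x_1,\dots,x_n\in V$ be linearly independent, with $x_i\in V_{g_i}$.
\begin{enumerate}
\item[\textup{(1)}] The $2^n$ products $x_{i_1}\cdots x_{i_r}$ with $i_1<\dots<i_r$ are linearly independent in $\B(V)$.
\item[\textup{(2)}] If $g_i\cdot x_i=x_i$ for all $i$, then $\GK\B(V)\ge n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $f\in V^*$ supported on $V_{g_n}$ with $f(x_i)=\delta_{in}$. It extends to a map $\partial\colon\B(V)\to\B(V)$ satisfying $\partial(ab)=a\,\partial(b)+\partial(a)(g_n\cdot b)$. This map vanishes on the subalgebra $D$ generated by $x_1,\dots,x_{n-1}$. Hence $\partial(a+bx_n)=b$ for $a,b\in D$, and (1) follows by induction.

In (2) we have $\partial(ax_n^m)=m\,ax_n^{m-1}$ for $a\in D$. By induction, all the monomials $x_1^{m_1}\cdots x_n^{m_n}$ are linearly independent.
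\end{proof}

The next proposition is the form of Zhuang's argument that we need. The counting in it goes back to Milnor \cite{Mi}, and related statements for Nichols algebras appear in \cite{AAH1,A}.

\begin{proposition}\label{conjugates}
Let $G$ be finitely generated, and let $A$ be a graded Hopf algebra with $\GK A\#k[G]<\infty$. Then $G$ acts locally finitely on $Q(A)$.
\end{proposition}
\begin{proof}
Let $S$ be a finite symmetric generating set of $G$, and let $x\in A^+$ be $G$-homogeneous. Let $Q_r\subset Q(A)$ be spanned by the images of the conjugates $gxg^{-1}$, where $g$ has length at most $r$. If $Q_r=Q_{r+1}$ for some $r$, then $Q_r$ is $G$-stable, as required.

Otherwise choose, for each $r\ge1$, such a conjugate $a_r$ with image in $Q_r\setminus Q_{r-1}$. The graded algebra of the $A^+$-adic filtration maps onto $\B(Q(A))$. By Lemma \ref{products}(1), the $2^n$ ordered products of distinct elements among $a_1,\dots,a_n$ are therefore linearly independent in $A$. They are words of length at most $n(2n+1)$ in $S\cup\{x\}$. This contradicts the finiteness of the GK-dimension.
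\end{proof}

We now compare the diagram, which may need infinitely many generators, with an algebra that needs only finitely many.

\begin{proposition}\label{twofiltrations}
Let $H$ be an affine pointed Hopf algebra with $\GK\gr H<\infty$, and write $\gr H=R\#k[G]$. Then $G$ is finitely generated and nilpotent-by-finite, and there are locally finite graded Hopf algebras $A$ and $A'$ with the following properties.
\begin{enumerate}
\item[\textup{(1)}] $A$ is finitely generated, and $A\#k[G]$ is the associated graded of an ascending exhaustive filtration of $H$.
\item[\textup{(2)}] $A'$ is a degeneration of $A$, and $\GK A'<\infty$.
\item[\textup{(3)}] $A'$ is the associated graded of an ascending exhaustive filtration of $R$ by subobjects.
\end{enumerate}
\end{proposition}
\begin{proof}
The assertion on $G$ follows from Theorem \ref{zhuang}(1) and Gromov's theorem \cite[Theorem 11.1]{KL}. In particular $k[G]$ is noetherian.

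Let $\{H_i\}$ be the coradical filtration. Choose a finite-dimensional subcoalgebra $C$ that generates $H$, and put $C_i=C\cap H_i$. Define
$$F_n=\sum_{r\ge0}\ \sum_{i_1+\dots+i_r\le n}k[G]\,C_{i_1}\,k[G]\cdots C_{i_r}\,k[G].$$
This is an exhaustive algebra and coalgebra filtration with $F_0=k[G]$ and $F_n\subset H_n$. Hence $\gr_FH=A\#k[G]$ for a graded Hopf algebra $A$. The algebra $\gr_FH$ is generated by $G$ and the symbols of the $C_i$. So $A$ is generated by the $G$-conjugates of finitely many elements, and $Q(A)$ is a finitely generated $k[G]$-module.

Consider the bigraded Hopf algebra
$$D=\bigoplus_{n,i}(F_n\cap H_i)/(F_{n-1}\cap H_i+F_n\cap H_{i-1}).$$
It is the associated graded of $\gr_FH$ for the filtration induced by $\{H_i\}$. It is also the associated graded of $\gr H$ for the filtration induced by $F$. In particular $\GK D\le\GK\gr H<\infty$.

Write $D=A'\#k[G]$ and grade $A'$ by $n$. The terms of the two induced filtrations are subcoalgebras and $k[G]$-subbimodules. By the fundamental theorem of Hopf modules, they come from filtrations of $A$ and of $R$ by subobjects, each with associated graded $A'$. The filtration of $A_n$ is finite because $F_n\subset H_n$.

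It remains to prove that $\dim A_n<\infty$. Suppose that this holds in all lower degrees. Then the decomposable parts of $A_n$ and of $A'_n$ are finite-dimensional. Therefore $A_n$ is a finitely generated $k[G]$-module. As $k[G]$ is noetherian, so are $A'_n$ and $Q(A')_n$. Proposition \ref{conjugates} now shows that $Q(A')_n$ is finite-dimensional. Hence so are $A_n'$ and $A_n$.

Finally, $Q(A)$ lives in finitely many degrees, so $A$ is finitely generated.
\end{proof}

\section{Nichols algebras of infinite rank}

In this section $\Gamma$ is the subgroup generated by a finite, conjugation-invariant subset of $G$, and $Z$ is its center. Then $\Gamma$ and $Z$ are normal in $G$. Also $Z$ has finite index in $\Gamma$, since it is the kernel of the action of $\Gamma$ on that finite subset.

For $X,Y\in\Y$ put
$$[X,Y]=(\id-c^2)(X\otimes Y).$$
This object is additive in each variable, and it is non-zero exactly when $X$ and $Y$ are adjacent. The construction in the next proof is used for diagonal braidings in \cite{AAH2,AG}. It works over any group.

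\begin{lemma}\label{bracket}
Let $X,Y,E\in\Y$ be finite-dimensional and graded in positive degrees. Then
$$h_{\B([X,Y]\oplus E)}\le h_{\B(X\oplus Y\oplus E)}.$$
\end{lemma}
\begin{proof}
Give $B=\B(X\oplus Y\oplus E)$ a second grading $B=\bigoplus_{j\in\mathbb Z}B^j$, with $X,Y,E$ in degrees $1,-1,0$. Let
$$K=\Big\{b\in B^0\ \Big|\ \Delta(b)\in\bigoplus_{j\ge0}B^j\otimes B^{-j}\Big\},$$
and let $\Delta_0(b)$ be the component of $\Delta(b)$ in $B^0\otimes B^0$. The indices $j$ are non-negative and add under multiplication. So $K$ is a subalgebra, and $\Delta_0$ is multiplicative on $K$. By coassociativity, $\Delta_0(K)\subset K\otimes K$ and $\Delta_0$ is coassociative. Thus $K$ is a graded Hopf algebra.

Let $\mu$ denote the multiplication. For $t\in X\otimes Y$ and $z=\mu(t-c(t))$ we have
$$\Delta(z)=z\otimes1+1\otimes z+(\id-c^2)(t).$$
The last term lies in $B^1\otimes B^{-1}$, so $z\in P(K)$. Since $B$ is a Nichols algebra, $z=0$ if and only if $(\id-c^2)(t)=0$. Hence these elements $z$ form a copy of $[X,Y]$ in $P(K)$. This copy meets $E\subset P(K)$ trivially, because it consists of words of length two. Now apply Lemma \ref{degen}(4).
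\end{proof}

For $g,h\in\Gamma$, a \textbf{$(g,h)$-system of size $m$} is an object
$$X_1\oplus\dots\oplus X_m\oplus Y_1\oplus\dots\oplus Y_m$$
whose summands are finite-dimensional, graded in positive degrees and supported in $\Gamma$, such that every $\supp X_i$ meets $gZ$ and every $\supp Y_j$ meets $hZ$. The summands need not be simple. By \eqref{c2},
\begin{equation}\label{support}
gh\ne hg\quad\Longrightarrow\quad\supp[X_i,Y_j]\text{ meets }ghZ.
\end{equation}
Indeed, take homogeneous $x\in X_i$ and $y\in Y_j$ with degrees in $gZ$ and $hZ$. The second tensor factors of $x\otimes y$ and $c^2(x\otimes y)$ have different degrees, so $(\id-c^2)(x\otimes y)\ne0$.

\begin{lemma}\label{noncommuting}
If $gh\ne hg$ and $V$ is a $(g,h)$-system of size $8$, then $\GK\B(V)=\infty$.
\end{lemma}
\begin{proof}
Consider a $(g,h)$-system of even size $m$, living in degrees at most $d$. Apply Lemma \ref{bracket} with $X=\bigoplus_{i<m}X_i$, $Y=\bigoplus_jY_j$ and $E=X_m$. Keep $X_m$ and $m^2/2$ of the summands $[X_i,Y_j]$. Divide the latter into two direct sums $P'$ and $P''$, each with $m^2/4$ summands. By \eqref{support}, the support of each of these summands meets $ghZ$.

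Apply Lemma \ref{bracket} again, with $X=X_m$, $Y=P'$ and $E=P''$. Since $g$ does not commute with $gh$, the result $[X_m,P']\oplus P''$ is a $(g^2h,gh)$-system of size $m^2/4$. It lives in degrees at most $3d$, and the elements $g^2h$ and $gh$ do not commute. The Hilbert series of its Nichols algebra is bounded by that of the original system.

Start from $V$, living in degrees at most $d$, and repeat this $r$ times. We obtain a system of size $2^{2^r+2}$ in degrees at most $3^rd$. Hence
$$\dim\B(V)_{\le3^rd}\ge2^{2^r}\qquad\text{for all }r,$$
which is incompatible with polynomial growth.
\end{proof}

\begin{proposition}\label{valence}
Let $W=\bigoplus_{i\in I}W_i$ be a direct sum of finite-dimensional simple objects supported in $\Gamma$. If $\GK\B(W)<\infty$, then each $W_i$ is adjacent to $W_j$ for only finitely many $j\in I$.
\end{proposition}
\begin{proof}
Suppose that the summand $M$ is adjacent to infinitely many other summands $N_1,N_2,\dots$, and put all of them in degree one. Choose $g_j,h_j$ such that $c^2$ is not the identity on $M_{g_j}\otimes(N_j)_{h_j}$. Both $\supp M$ and $\Gamma/Z$ are finite. Passing to a subsequence, we may therefore assume that $g_j=g$ and $h_j\in hZ$ for all $j$.

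First suppose that $gh\ne hg$. By \eqref{support},
$$[M,N_1]\oplus\dots\oplus[M,N_8]\oplus N_9\oplus\dots\oplus N_{16}$$
is a $(gh,h)$-system of size $8$. Its Nichols algebra has polynomial growth by Lemma \ref{bracket}. This contradicts Lemma \ref{noncommuting}.

Now suppose that $gh=hg$. Then $g,h_1,h_2,\dots$ generate an abelian group $\Lambda$, which acts on $M_g$ and on each $(N_j)_{h_j}$. These actions are diagonalizable. Indeed, $M_g$ is a simple module over the centralizer of $g$, in which $Z$ is normal. So $Z$ acts diagonalizably by Clifford's theorem, and every element of $\Lambda$ has a power in $Z$. The same applies to $(N_j)_{h_j}$.

Fix a $\Lambda$-eigenbasis of $M_g$. After passing to a subsequence again, we find a vector $x$ of this basis and eigenvectors $y_j\in(N_j)_{h_j}$ such that $c^2(x\otimes y_j)\ne x\otimes y_j$ for all $j$. The span of $x,y_1,\dots,y_7$ is a Yetter-Drinfeld module over $\Lambda$ of diagonal type. Its Nichols algebra is a subalgebra of $\B(W)$, and in its Dynkin diagram $x$ is joined to every $y_j$.

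If some $y_j$ is joined to two other vertices $y_a$ and $y_b$, then $x,y_a,y_j,y_b$ is a $4$-cycle. This contradicts Theorem \ref{cycle}. Otherwise four of the $y_j$, say $y_1,\dots,y_4$, are pairwise non-adjacent. For $i=1,2$, the line $L_i=[kx,ky_i]=kx\otimes ky_i$ is then adjacent to $ky_3$ and to $ky_4$. Thus the diagram of $L_1\oplus L_2\oplus ky_3\oplus ky_4$ contains a $4$-cycle. Its Nichols algebra has polynomial growth by Lemma \ref{bracket}, applied over $\Lambda$. This again contradicts Theorem \ref{cycle}.
\end{proof}

\begin{corollary}\label{almostall}
Let $A$ and $E$ be locally finite graded Hopf algebras with $[E_j]=[A_j]$ for all $j$. Suppose that $A$ is finitely generated and that $\GK E<\infty$. Then all but finitely many composition factors of $Q(E)$, counted with multiplicity, are odd and isolated in $A$.
\end{corollary}
\begin{proof}
Let $A$ be generated by $A_{\le m}$, and let $\Gamma$ be generated by $\supp A_{\le m}$. Put $W=Q(E)^{ss}$. This object is supported in $\Gamma$, and $\GK\B(W)<\infty$ by Lemma \ref{degen}(1),(3).

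Every composition factor of $A$ occurs in a tensor power of $A_{\le m}$. The composition factors of $A_{\le m}$ are those of $E_{\le m}$, and these occur in tensor powers of the finite-dimensional object $W_{\le m}$. So every composition factor of $A$ is a subquotient of a tensor power of $W_{\le m}$.

Decompose $W$ into graded simple summands. By Proposition \ref{valence}, all but finitely many summands $N$ are not adjacent to $W_{\le m}$. Such an $N$ is isolated in $A$. In particular it is not adjacent to itself. For $x\in N_g$ we have $c^2(x\otimes x)=\theta_N^2\,x\otimes x$, so $\theta_N=\pm1$. By Lemma \ref{products}(2), at most $\GK\B(W)$ summands have $\theta_N=1$.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{main}
Let $H$ be an affine pointed Hopf algebra with $\GK\gr H<\infty$, and write $\gr H=R\#k[G]$. Then $R$ is a union of finite-dimensional subobjects. All but finitely many composition factors of $R^+/(R^+)^2$, counted with multiplicity, are odd and isolated in $R$.

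If $R$ has no isolated odd composition factor, then $\dim R(1)<\infty$, the algebra $\gr H$ is affine, and
$$\GK H=\GK\gr H=\GK R+\GK k[G].$$
\end{theorem}
\begin{proof}
Take $A$ and $A'$ from Proposition \ref{twofiltrations}. The filtration of $R$ given there has finite-dimensional terms, and $R$, $A'$ and $A$ have the same composition factors. The associated graded of the induced filtration on $Q(R)$ is a quotient of $Q(A')$. The statement on composition factors now follows from Corollary \ref{almostall} with $E=A'$.

If there is no isolated odd factor, then $Q(R)$ is finite-dimensional. Since $R$ is connected graded, it is finitely generated and $\dim R(1)<\infty$. Since $G$ is finitely generated, $\gr H$ is affine. Theorem \ref{zhuang}(2) gives the equalities.
\end{proof}

\begin{remark}
Suppose that $N$ is odd and isolated in $R$, and let $g\in\supp N$. Then $g$ is central in the subgroup generated by $\supp R$, and its order is even or infinite. So the second part of Theorem \ref{main} applies whenever the center of that subgroup is finite of odd order. It also applies whenever no element of that center has the eigenvalue $-1$ on $R$.
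\end{remark}

Every odd module does produce a failure of the equality. For $G=\mathbb Z/2$, the following example is the bosonization of the enveloping algebra of a familiar metabelian Lie superalgebra.

\begin{example}\label{counter}
Let $G$ be finitely generated and nilpotent-by-finite, and let $N\in\Y$ be odd. Then there is an affine pointed Hopf algebra $H$ with $G(H)=G$ such that $\GK H=\infty$ and $\GK\gr H=\GK k[G]+1$.
\end{example}
\begin{proof}
Let $U=N\otimes k[t]$, where $k[t]$ has the trivial action and coaction. Since $c^2=\id$ on $N\otimes N$, the support of $N$ is commutative and each of its elements acts on each $N_g$ by a scalar. Hence $\B(U)$ is a quantum exterior algebra. It is the union of the finite-dimensional $G$-stable subalgebras generated by the spaces $N\otimes k[t]_{\le r}$.

Multiplication by $t$ on $U$ extends to a derivation and coderivation $\delta$ of $\B(U)\#k[G]$ that vanishes on $G$. Let $H=(\B(U)\#k[G])[b;\delta]$, with $b$ primitive. This is a pointed Hopf algebra generated by $G$, $b$ and $N\otimes1$.

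Filter $H$ by giving $U$ and $b$ degree one. The associated graded is
$$(\B(U)\otimes k[b])\#k[G]=\B(U\oplus kb)\#k[G].$$
It is coradically graded, so it is $\gr H$. It is a union of subalgebras that are finite modules over $k[G][b]$. Thus $\GK\gr H=\GK k[G]+1$.

For a non-zero homogeneous $x\in N$, the elements $(\ad b)^i(x)=x\otimes t^i$ are linearly independent. By Lemma \ref{products}(1), the first $n$ of them have $2^n$ independent products. These are polynomials of degree at most $n^2$ in $x$ and $b$. Hence $\GK H=\infty$.
\end{proof}

\begin{theorem}\label{criterion}
For a finitely generated nilpotent-by-finite group $G$, the following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $\GK H=\GK\gr H$ for every pointed Hopf algebra $H$ with $G(H)=G$.
\item[\textup{(2)}] There is no odd Yetter-Drinfeld module over $G$.
\end{enumerate}
If they hold, then every affine pointed Hopf algebra $H$ of finite GK-dimension with $G(H)=G$ has $\dim R(1)<\infty$ and $\gr H$ affine.
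\end{theorem}
\begin{proof}
Example \ref{counter} shows that (1) implies (2).

Assume (2). Since $\GK\gr H\le\GK H$, we may suppose that $\GK\gr H<\infty$. Each affine Hopf subalgebra of $H$ lies in an affine Hopf subalgebra $K$ that contains $G$. As $\gr K\subset\gr H$, Theorem \ref{main} gives
$$\GK K=\GK\gr K\le\GK\gr H.$$
Theorem \ref{zhuang}(1) now yields (1). The last assertion is contained in Theorem \ref{main}.
\end{proof}

The support of an odd module generates an abelian normal subgroup with an element of even or infinite order. Hence a finite group without non-trivial normal $2$-subgroups satisfies (2).

Some infinite groups do as well. Let $G=\mathbb Z^2\rtimes\langle\omega\rangle$, where $\omega$ is a rotation of order $3$. A finite-dimensional simple object with $\theta=-1$ is supported on $\{v,\omega v,\omega^2v\}$ for some non-zero $v\in\mathbb Z^2$. It is induced from a character $\chi$ of $\mathbb Z^2$ with $\chi(v)=-1$. On the tensor product of two different components, $c^2$ acts by $\chi(\omega v+\omega^2v)=\chi(-v)=-1$. So this object is not odd.

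We turn to the case where $H$ itself has finite GK-dimension.

\begin{lemma}\label{limit}
Let $A$ be a locally finite graded Hopf algebra. There is a locally finite graded semisimple $W\in\Y$ with the following properties.
\begin{enumerate}
\item[\textup{(1)}] $[Q(A)_j]\le[W_j]$ for all $j$.
\item[\textup{(2)}] For every $n$, some degeneration of $A$ is isomorphic to $\B(W)$ in degrees at most $n$. In particular $[\B(W)_j]=[A_j]$ for all $j$.
\item[\textup{(3)}] If $\dim W<\infty$, then $\B(W)$ is a degeneration of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $A^{(0)}=A$. For odd $i$ let $A^{(i)}=(A^{(i-1)})^\circ$, as in Lemma \ref{degen}(3). For even $i>0$ let $A^{(i)}$ be the associated graded of $A^{(i-1)}$ for its coradical filtration. By Lemma \ref{degen}(2), the classes $[Q(A^{(i)})_j]$ and $[P(A^{(i)})_j]$ are non-decreasing in $i$. They are bounded by $[A_j]$, so they stabilize. Let $W_j$ be the semisimple object whose class is the limit of $[Q(A^{(i)})_j]$. This gives (1).

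The natural map $P(A^{(i)})\to Q(A^{(i)})$ is surjective for odd $i$ and injective for even $i>0$. So the two limits agree. Fix $n$ and take $i$ odd and large. Then $A^{(i)}$ is a pre-Nichols algebra of an object that agrees with $W$ up to degree $n$, and it has no other primitive elements in these degrees. An element of least degree in the kernel of the map onto the Nichols algebra is primitive. Hence this kernel vanishes up to degree $n$, which proves (2).

If $\dim W<\infty$, then for large odd $i$ the algebra $A^{(i)}$ is a pre-Nichols algebra of $W$. It has the same Hilbert series as $\B(W)$, so the two are equal.
\end{proof}

\begin{theorem}\label{finite}
Let $H$ be an affine pointed Hopf algebra of finite GK-dimension, with $\gr H=R\#k[G]$. At least one of the following holds.
\begin{enumerate}
\item[\textup{(1)}] $\dim R(1)<\infty$ and $\gr H$ is affine. Moreover, there is a finite-dimensional semisimple $W\in\Y$ such that
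$$\GK H=\GK\B(W)+\GK k[G],$$
and such that $H$ is noetherian if $\B(W)$ is.
\item[\textup{(2)}] $R$ has an isolated odd composition factor. Moreover, there is a finite-dimensional semisimple $W'\in\Y$ such that $\B(W')$ has finite GK-dimension and is not finitely presented.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $A$ and $A'$ from Proposition \ref{twofiltrations}, and let $W$ be attached to $A'$ by Lemma \ref{limit}. The algebra $A$ is finitely generated and $\GK A\le\GK H<\infty$. So the coefficients of $h_{\B(W)}=h_A$ grow polynomially.

Suppose that $\dim W<\infty$. Then $A'$ is finitely generated by Lemma \ref{limit}(1), and hence so is $R$. We have $\GK R=\GK A'$ by \cite[Proposition 6.6]{KL}. Also $\GK A'=\GK\B(W)$, since these are finitely generated graded algebras with the same Hilbert series. Theorem \ref{zhuang}(2) gives the formula in (1).

If $\B(W)$ is noetherian, then so is $A$, by Lemmas \ref{limit}(3) and \ref{degen}(1). Since $G$ is polycyclic-by-finite, $A\#k[G]$ is noetherian \cite[Theorem 1.5.12]{MR}. Therefore $H$ is noetherian. Thus (1) holds.

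Now suppose that $\dim W=\infty$. By Corollary \ref{almostall} with $E=\B(W)$, we can write $W=W'\oplus U$. Here $W'$ is finite-dimensional, and $U$ is an infinite direct sum of odd modules that are isolated in $A$, hence in $R$. It remains to prove that $\B(W')$ is not finitely presented.

Assume that it is. Choose $m$ so that $A$ is generated in degrees at most $m$, and $\B(W')$ has generators and relations in degrees at most $m$. Since $U$ is not adjacent to $W'$, the algebra $\B(W)$ is the braided tensor product of $\B(W')$ and $\B(U)$ \cite[Theorem 2.2]{G}. The braiding of $U$ is an involution, so $\B(U)$ has quadratic relations. Consequently, for $j>m$,
$$[T(\B(W))_j]\le[(W'\otimes U)_j]+[(U\otimes U)_j].$$
On the other hand $Q(A)_j=0$ for $j>m$. Apply the last inequality of Lemma \ref{degen}(2) to a degeneration of $A$ that agrees with $\B(W)$ up to degree $j$. This gives $[W_j]\le[T(\B(W))_j]$. Hence
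$$[U_j]\le[(W'\otimes U)_j]+[(U\otimes U)_j]\qquad(j>m).$$

The operator $\theta$ is $-1$ on $U$ and $+1$ on $U\otimes U$. So these two objects have no common composition factor. It follows that if $j>m$ and $U_j\ne0$, then $U_{j-a}\ne0$ for some $1\le a\le m$.

As $U$ is non-zero in arbitrarily large degrees, for every $r\ge1$ it contains a non-zero $G$-homogeneous element $x_r$ of some degree $d_r$ with $(r-1)m<d_r\le rm$. Lemma \ref{products}(1) then gives $\dim\B(W)_{\le mr^2}\ge2^r$ for all $r$. This contradicts polynomial growth, and so (2) holds.
\end{proof}

\begin{corollary}\label{noeth}
For a finitely generated nilpotent-by-finite group $G$, the following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] Every affine pointed Hopf algebra $H$ of finite GK-dimension with $G(H)=G$ is noetherian.
\item[\textup{(2)}] $\B(W)$ is noetherian for every finite-dimensional semisimple $W\in\Y$ with $\GK\B(W)<\infty$.
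\end{enumerate}
If they hold, then Question J has a positive answer for $G$.
\end{corollary}
\begin{proof}
Assume (1), and let $W$ be as in (2). By Theorem \ref{zhuang}(2), the affine Hopf algebra $\B(W)\#k[G]$ has finite GK-dimension. So it is noetherian. It is free over $\B(W)$ on both sides, so $\B(W)$ is noetherian.

Assume (2). A noetherian connected graded algebra is finitely presented. Hence the second alternative of Theorem \ref{finite} does not occur. The first alternative gives (1) and the last assertion.
\end{proof}

\begin{remark}
Characteristic zero is needed. In characteristic $p$ the trivial group has no odd modules, yet $H=k[x]$ with $x$ primitive has $\GK H=1$ and $\GK\gr H=0$ \cite[Example 5.7]{Z2}.
\end{remark}

\begin{remark}
It is asked in \cite[Question F]{BG} whether a finite GK-dimension of a Hopf algebra must be an integer. In case (1) of Theorem \ref{finite}, $\GK H$ is an integer if and only if $\GK\B(W)$ is. We do not know whether Nichols algebras over non-abelian groups always have this property.
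\end{remark}

\end{document}
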